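\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coroll}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\mult}{\mathsf{p}}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\tr}{tr}

\title[Short attractors of chaotic Boolean networks]{On fixed points and short attractors of chaotic random Boolean networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the joint limit law of the numbers of attractors of all fixed lengths in Kauffman's random Boolean network, throughout the chaotic phase. The result also covers a general class of random update rules. Short attractors come in clusters. The numbers of clusters are asymptotically mixed Poisson, with mixing variables given by infinite products over the feedback loops of the network, and on each cluster the network acts as a product of shift registers. In particular, we obtain the limit law of the number of fixed points, of which the first two moments were known. We also show that the length of the shortest attractor converges in distribution, that the number of attractors tends to infinity in probability, and that the cycle counts of a random mapping are recovered when the number of inputs grows.
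\end{abstract}

\maketitle

\section{Introduction}
A \emph{Boolean network} with $n$ nodes and $K$ inputs per node is a map $F$ of $\{0,1\}^n$ into itself of the form
\begin{equation}\label{eq:update}
F(x)_v=f_v\big(x_{\iota_1(v)},\dots,x_{\iota_K(v)}\big),\qquad v\in[n],
\end{equation}
where $f_v:\{0,1\}^K\to\{0,1\}$. The cycles of $F$ are called \emph{attractors}. In a \emph{random} Boolean network the functions $f_v$ have a common law $Q$, the inputs $\iota_1(v),\dots,\iota_K(v)$ of each node are drawn uniformly from $[n]$, and all functions and input lists are independent. The inputs of a node may be drawn with or without replacement; our results hold for both conventions. In the model of Kauffman~\cite{Kauffman} with bias $p\in(0,1)$, the $2^K$ values of $f_v$ are independent and equal to one with probability $p$.

The behaviour of a large network depends on the average sensitivity
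\[
\lambda=\sum_{j=1}^K\P\{f(\mathbf 0)\ne f(\mathbf e_j)\},
\]
where $f$ has law $Q$ and $\mathbf e_j$ is the $j$th unit vector. The network is called frozen for $\lambda<1$, critical for $\lambda=1$, and \emph{chaotic} for $\lambda>1$. Let $C_{n,j}$ be the number of attractors of length exactly $j$. Our purpose is to find the limit law of $(C_{n,1},C_{n,2},\dots)$ in the chaotic phase, for fixed $K$ and $Q$ and $n\to\infty$.

\subsection{Motivation}
Kauffman interpreted attractors as cell types, and their number and lengths have been central questions about the model since then; see the survey~\cite{Drossel}. The transition at $\lambda=1$ goes back to Derrida and Pomeau~\cite{DP}, and rigorous threshold results are due to Lynch~\cite{Lynch}. For networks with one input per node the attractors can be read off from the feedback loops~\cite{FK,ST05}. Expected numbers of attractors of given length were obtained for frozen networks in~\cite{KPST} and for critical networks in~\cite{ST03}. Chaotic networks have mostly been studied by comparison with a uniform random mapping~\cite{DF} or in an annealed approximation~\cite{BP}.

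The closest earlier work is that of Marcus, Turner, Bunin and Derrida~\cite{MTBD}. For several sparse models they calculate the first two moments of the number of fixed points on both sides of the transition. They find that fixed points form clusters, that different clusters are at extensive distance, and that differences within a cluster come from short feedback loops of limited influence. They obtain the full distribution in the frozen phase, where there is only one cluster. To our knowledge, in the chaotic phase the limit law of $C_{n,j}$ was not known for any $j$, and neither was the limiting probability that a fixed point exists. Theorem~\ref{thm:main} gives the joint limit law for all $j$.

We use several known ideas. Cycles are counted as fixed points on time series, as in Samuelsson and Troein~\cite{ST03}. Conditioning on short loops is the method of Robinson and Wormald~\cite{RW} and Janson~\cite{Janson}; it leads to a mixed Poisson law for Hamilton cycles in hypergraphs in~\cite{Chin}. The multivariate map of Section~\ref{sec:tuples} and its conditionally independent fixed point belong to the theory of recursive tree processes~\cite{AB,MSS}. The main new ingredient is Lemma~\ref{lem:rigid}, which shows that this fixed point is the only one with distinct coordinates, for any number of coordinates. It gives access to conditional factorial moments of every order.

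\subsection{Notation and terminology}
We identify a Boolean function with its multilinear extension to $[0,1]^K$ and write $\partial_Jf$ for its derivative in the variables indexed by $J\subseteq[K]$. The Bernoulli law with mean $x$ is $\Ber(x)$, and $\|\cdot\|$ is the $\ell^1$ norm. The number of cycles of length $i$ of a permutation $\sigma$ is $c_i(\sigma)$. The letters $c,C$ stand for positive constants that do not depend on $n$ or on the cutoff $R$ used below.

The \emph{wiring graph} has an arc with label $j$ from $\iota_j(v)$ to $v$, and we say that $v$ \emph{reads} $\iota_j(v)$. Its directed cycles are called \emph{loops}, to distinguish them from the cycles of $F$. The length of a loop $\gamma$ is $|\gamma|$.

A variable is \emph{mixed Poisson} with mixing variable $X$ if, given $X$, it is Poisson with mean $X$. Its factorial moments are then the power moments of $X$; see~\cite[Proposition~1]{KP}.

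\subsection{Plan of the paper}
Section~\ref{sec:limit} constructs the limit law and states the theorem. In Section~\ref{sec:tuples} we count tuples of periodic states and show that two such states are either very close or far apart. Section~\ref{sec:cond} contains the conditional moment calculation and completes the proof. Applications follow in Section~\ref{sec:appl}, and open problems in Section~\ref{sec:outlook}.

\section{The loop environment and the limit law}\label{sec:limit}
\subsection{Admissible update rules}
\begin{defi}
The law $Q$ is \emph{admissible} if the following conditions hold.
\begin{itemize}
\item[(A1)] The law of $f$ is unchanged when any one argument is negated.
\item[(A2)] $\lambda>1$.
\item[(A3)] With positive probability $f$ is not affine over $\mathbb F_2$, and with positive probability $f$ is not self-dual. Here self-dual means $f(\mathbf 1-x)=1-f(x)$ for all $x$.
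\end{itemize}
\end{defi}

\begin{example}
Kauffman's model has $\lambda=2p(1-p)K$, and it is admissible whenever it is chaotic. Condition (A1) also holds for any family of functions, such as canalyzing or threshold functions, whose arguments are negated independently with probability $1/2$. Bounded random in-degrees are covered by adding dummy arguments.
\end{example}

From now on $Q$ is admissible. A uniformly random permutation of the arguments of each $f_v$ does not change the law of $F$, so we assume that $Q$ is invariant under such permutations. By (A1), $p=\E f(x)$ does not depend on $x$, and $0<p<1$ by (A2).

Let $w,w'\in\{0,1\}^K$ be independent of $f$, and let their coordinates disagree independently with probability $u$. By (A1), $h(u)=\P\{f(w)\ne f(w')\}$ depends only on $u$. Taking $w$ uniform and expanding $(-1)^f$ in the Fourier basis gives
\[
1-2h(u)=\psi(1-2u),
\]
where the $j$th coefficient of the polynomial $\psi$ is the expected sum of the squared Fourier coefficients of degree $j$. Thus $\psi$ is a probability generating function with $\psi'(1)=h'(0)=\lambda>1$. On $(-1,1)$ its iterates converge to the extinction probability $\rho<1$ of the associated branching process, and $\psi'(\rho)<1$. Moreover, $\psi(-1)>-1$ by (A3). It follows that the only periodic points of $h$ in $[0,1]$ are $0$ and $d=(1-\rho)/2$, and that $d$ attracts $(0,1)$.

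Let $\eta$ be the extinction probability for the Poisson offspring law with mean $\lambda$. We put
\[
\kappa=h'(d)\in[0,1),\qquad \tau=\lambda\eta\in(0,1).
\]

\subsection{The loop environment}
Place independent functions with law $Q$ on the infinite rooted $K$-ary tree, in which each node reads its $K$ children. Give the nodes at depth $t$ independent $\Ber(p)$ bits, and let $\xi^{(t)}$ be the conditional probability, given the functions, that the root takes the value one. By multilinearity and $\E f(x)=p$, the sequence $\xi^{(t)}$ is a bounded martingale. Its limit $\xi$ is the \emph{activity} of the root. If $\xi_1,\dots,\xi_K$ are the activities of the children, then
\begin{equation}\label{eq:xi}
\xi=f(\xi_1,\dots,\xi_K),\qquad \E\xi=p,\qquad 2\,\E\,\xi(1-\xi)=d.
\end{equation}
The last identity holds because $2\,\E\,\xi^{(t)}(1-\xi^{(t)})$ is the $t$th iterate of $h$ at $2p(1-p)$. In particular, $\P\{0<\xi<1\}>0$.

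\begin{defi}
The \emph{loop environment} $\cE$ is built from independent choices as follows. For each $k\ge1$ take a Poisson number of loops of length $k$, with mean $K^k/k$. Make each loop node the root of a Galton--Watson tree with Poisson offspring of mean $K$. Every node $v$ obtained so far has a \emph{parent}, namely its predecessor on the loop or in the tree. It receives a function $f_v$ with law $Q$ and reads its parent in a uniformly chosen argument. Its other $K-1$ inputs, the \emph{side inputs}, are the roots of new infinite $K$-ary trees of random functions, the \emph{side trees}.
\end{defi}

We write $\E_\cE$ for expectation given $\cE$. Give the side inputs of $v$ independent bits whose means are their activities. Then $f_v$ becomes a random function of the bit of the parent. Given $\cE$, let $\alpha_v$ and $\beta_v$ be the probabilities that this function is the identity and the negation, respectively.

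Declare each non-root node $u$ of the Galton--Watson trees open with probability $\alpha_u+\beta_u$, independently. For a loop node $v$, let $e_v$ be the probability, given $\cE$, that no infinite open path starts at a child of $v$ in its tree. To each loop we attach the numbers
\[
\theta_\gamma=\prod_{v\in\gamma}(\alpha_v-\beta_v),\qquad
a_\gamma=\prod_{v\in\gamma}e_v(\alpha_v+\beta_v),\qquad
b_\gamma=\prod_{v\in\gamma}e_v(\alpha_v-\beta_v).
\]

The \emph{positive} and the \emph{negative register} of length $s$ are the permutations of $\{0,1\}^s$ that send $(x_1,\dots,x_s)$ to $(x_2,\dots,x_s,x_1)$ and to $(x_2,\dots,x_s,1-x_1)$, respectively.

\begin{defi}\label{def:W}
Let $L\ge1$. For a loop $\gamma$ write $g=\gcd(|\gamma|,L)$ and $m=L/g$, and put
\[
w_{\gamma,L}=1+\theta_\gamma^m-b_\gamma^m,\qquad
W_L=\lim_{R\to\infty}\prod_{|\gamma|\le R}w_{\gamma,L}^{\,g}.
\]
Given $\cE$, let each loop $\gamma$ make $g$ trials, all trials being independent. A trial produces the positive or the negative register of length $|\gamma|/g$ with the respective probabilities
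\[
\frac{a_\gamma^m+b_\gamma^m}{2w_{\gamma,L}}\qquad\text{and}\qquad\frac{a_\gamma^m-b_\gamma^m}{2w_{\gamma,L}},
\]
and otherwise it produces nothing; we read $0/0$ as $0$. The permutation $\sigma_L$ is the direct product of the registers produced. The empty product is the identity on one point.
\end{defi}

\begin{prop}\label{prop:basic}
The loop environment has the following properties.
\begin{itemize}
\item[(a)] For a loop of given length, $(\theta_\gamma,b_\gamma)$ has the same law as $(-\theta_\gamma,-b_\gamma)$. Moreover,
\[
\E\sum_{|\gamma|=k}\theta_\gamma^2=\frac{\kappa^k}{k},\qquad
\E\sum_{|\gamma|=k}a_\gamma=\frac{\tau^k}{k}.
\]
\item[(b)] We have $|w_{\gamma,L}-1|\le|\theta_\gamma|^m$ and $|b_\gamma|^m\le a_\gamma^m\le w_{\gamma,L}$.
\item[(c)] Almost surely $W_L$ exists and is finite, and $\sigma_L$ has finitely many factors.
\end{itemize}
\end{prop}

\begin{proof}
(a) Negating the parent's argument at one loop node exchanges $\alpha_v$ and $\beta_v$, which gives the symmetry. We have $\E(\alpha_v+\beta_v)=\lambda/K$, and hence $\E e_v=\eta$. Since $e_v$ is independent of $(\alpha_v,\beta_v)$, the second identity follows.

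For the first identity take two conditionally independent samples $w,w'$ of the side bits. By \eqref{eq:xi} their coordinates disagree independently with probability $d$. With $A_i=f(i,w)$ and $B_i=f(i,w')$ we have $\E(\alpha_v-\beta_v)^2=\E(A_1-A_0)(B_1-B_0)$, and this equals
\[
\tfrac12\,\E\big[(A_0-B_1)^2+(A_1-B_0)^2-(A_0-B_0)^2-(A_1-B_1)^2\big]=h'(d)/K.
\]

(b) Put $e=\prod_{v\in\gamma}e_v$ and $s=\prod_{v\in\gamma}(\alpha_v+\beta_v)\ge|\theta_\gamma|$. Then $w_{\gamma,L}-1=\theta_\gamma^m(1-e^m)$, and so $w_{\gamma,L}-a_\gamma^m\ge1-s^m\ge0$.

(c) By (a), the sums $\sum_\gamma\theta_\gamma^2$ and $\sum_\gamma a_\gamma$ are almost surely finite. Hence the numbers $w_{\gamma,L}-1$ are square summable, and those with $m\ge2$ are absolutely summable. If $L$ divides $k$, then $m=1$, and the sums $\sum_{|\gamma|=k}(w_{\gamma,L}-1)$ are independent and centred, with variances at most $\kappa^k/k$. Their series converges almost surely, and therefore so does the product. Finally, $w_{\gamma,L}\ge1/2$ for all but finitely many loops, so the success probabilities of the trials are summable.
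\end{proof}

\subsection{The limit theorem}
\begin{theorem}\label{thm:main}
Let $Q$ be admissible. Given $\cE$, let $N_L$ be Poisson with mean $W_L/L$ and let $\sigma_{L,1},\sigma_{L,2},\dots$ be copies of $\sigma_L$, for $L\ge1$, all conditionally independent. Put
\[
C_j=\sum_{L\mid j}\ \sum_{i=1}^{N_L}c_{j/L}(\sigma_{L,i}),\qquad j\ge1.
\]
Then, for every $J$, the vector $(C_{n,1},\dots,C_{n,J})$ converges in distribution to $(C_1,\dots,C_J)$ as $n\to\infty$, and all mixed moments converge as well.
\end{theorem}

\begin{remark}
The mixed Poisson variable $N_L$ counts the clusters of attractors on which all but boundedly many nodes repeat with period $L$. The registers describe loops that can circulate bits while influencing only boundedly many other nodes.
\end{remark}

\begin{remark}
When $\kappa>0$, the moments of $C_1$ grow at least doubly exponentially, as one sees from the formula for $\E_\cE C_1$ in Section~\ref{sec:appl}. Criteria that rest on Carleman's condition, such as~\cite[Lemma~2]{KP}, are therefore not available for these counts. We compute factorial moments conditionally on larger and larger finite parts of the network.
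\end{remark}

For the proof we fix $\ell\ge1$ and numbers $z_j\in[0,1]$, $j\mid\ell$. For $L\mid\ell$ put
\[
u_L(\sigma)=1-\prod_{i\mid(\ell/L)}z_{iL}^{c_i(\sigma)},\qquad
X_L=\frac{W_L}{L}\,\E_\cE\, u_L(\sigma_L),\qquad X=\sum_{L\mid\ell}X_L.
\]
The joint generating function of $(C_j)_{j\mid\ell}$ equals $\E e^{-X}$. Since $\ell$ is arbitrary, convergence in distribution will follow from
\begin{equation}\label{eq:goal}
\E\,\Pi_n\to\E e^{-X},\qquad\text{where }\ \Pi_n=\prod_{j\mid\ell}z_j^{C_{n,j}}.
\end{equation}

\section{Tuples of periodic states}\label{sec:tuples}
\subsection{The mean-field map}
Let $I$ be a finite non-empty set. We call the elements $\omega=(\omega^i)_{i\in I}$ of $\Omega_I=\{0,1\}^I$ \emph{columns}. For a probability measure $\mu$ on $\Omega_I$, let $G\mu$ be the law of
\[
\big(f(\omega_1^i,\dots,\omega_K^i)\big)_{i\in I},
\]
where $f$ has law $Q$, the columns $\omega_1,\dots,\omega_K$ have law $\mu$, and all are independent. Then $G$ is a homogeneous polynomial map of degree $K$. It commutes with taking marginals and with permutations of $I$. The distances $d_{ii'}(\mu)=\mu\{\omega^i\ne\omega^{i'}\}$ satisfy
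\begin{equation}\label{eq:dist}
d_{ii'}(G\mu)=h\big(d_{ii'}(\mu)\big).
\end{equation}

For a permutation $\pi$ of $I$ put $(G_\pi\mu)(\omega)=(G\mu)(\omega\circ\pi)$. A fixed point of $G_\pi$ is a periodic point of $G$. By \eqref{eq:xi}, the measure
\[
\mu_I=\E\,\Ber(\xi)^{\otimes I}
\]
has full support and is fixed by every $G_\pi$. Let $D_\pi$ be the derivative of $G_\pi$ at $\mu_I$, acting on signed measures of total mass zero.

\begin{lemma}[Uniqueness and stability]\label{lem:rigid}
\leavevmode
\begin{itemize}
\item[(a)] If a probability measure $\mu$ is a periodic point of $G$ and $d_{ii'}(\mu)>0$ for all $i\ne i'$, then $\mu=\mu_I$.
\item[(b)] The spectral radius of $D_\pi$ is at most $\kappa$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $r=|I|$ and $\chi=(\delta_1-\delta_0)^{\otimes I}$. Two measures have the same marginals on all proper subsets of $I$ exactly when they differ by a multiple of $\chi$. Hence $G(\mu_I+t\chi)=\mu_I+\Phi_r(t)\chi$ for a polynomial $\Phi_r$. We evaluate this identity at the column of ones and integrate each argument against $\mu_I$ or against $t\chi$. This gives
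\begin{equation}\label{eq:Phi}
\Phi_r(t)=\sum_{\emptyset\ne J\subseteq[K]}t^{|J|}\,\E\big(\partial_Jf(\xi_1,\dots,\xi_K)\big)^r.
\end{equation}
The derivative $\partial_Jf$ does not depend on the arguments in $J$, and it changes sign when one of them is negated in $f$. By (A1), $\Phi_r=0$ for odd $r$. For even $r$ all coefficients of $\Phi_r$ are non-negative.

(a) We use induction on $r$. The proper marginals of $\mu$ agree with those of $\mu_I$, so $\mu=\mu_I+t\chi$, where $t$ is a periodic point of $\Phi_r$. For odd $r$ this gives $t=0$. For $r=2$ the distance of $\mu$ is $d-2t$. It is a positive periodic point of $h$, so again $t=0$.

Now let $r\ge4$ be even and put $T=\E(\xi(1-\xi))^{r/2}>0$. We claim that
\begin{equation}\label{eq:claims}
\Phi_r(T)<T\qquad\text{and}\qquad|t|\le T.
\end{equation}
This suffices, because $|\Phi_r(s)|\le|s|\,\Phi_r(T)/T$ for $|s|\le T$, so that $0$ is the only periodic point in $[-T,T]$.

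For the first claim put
\[
y_J=\partial_Jf(\xi_1,\dots,\xi_K)\prod_{j\in J}\sqrt{\xi_j(1-\xi_j)}.
\]
Parseval's identity for the product of the laws $\Ber(\xi_j)$ reads $\xi(1-\xi)=\sum_{J\ne\emptyset}y_J^2$. By independence,
\[
\Phi_r(T)=\E\sum_{J\ne\emptyset}y_J^r\le\E\Big(\sum_{J\ne\emptyset}y_J^2\Big)^{r/2}=T.
\]
The inequality is strict if, with positive probability, two of the $y_J$ are non-zero. Suppose that all $\xi_j$ lie in $(0,1)$ and that at most one $y_J$ is non-zero. Then $f(x)-\xi$ is a constant multiple of $\prod_{j\in J}(x_j-\xi_j)$. Thus the Boolean function $f$ is constant or is determined by the sign of this product, and in both cases it is affine. Since $f,\xi_1,\dots,\xi_K$ are independent, (A3) gives strict inequality.

For the second claim let $N$ run through the multiples of the period of $\mu$. Feed independent columns with law $\mu$ into the $K$-ary tree at depth $N$. Let $\nu_N$ be the law of the column at the root, given the functions at depths less than $N$. Define $\nu'_N$ in the same way from $\mu_I$. These two measures have the same proper marginals, so
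\[
\nu_N=\nu'_N+t_N\chi,\qquad|t_N|\le1,\qquad\E t_N=t.
\]
Now $\nu_N'$ is the conditional expectation of $\Ber(\xi)^{\otimes I}$ given the same functions, so it converges almost surely to $\Ber(\xi)^{\otimes I}$. For every limit point $t'$ of $(t_N)$, the measure $\Ber(\xi)^{\otimes I}+t'\chi$ is therefore a probability measure. Under it, $\prod_{i\in I}(\omega^i-\xi)$ has mean $t'$, and any $r-1$ coordinates are independent with law $\Ber(\xi)$. We apply the Cauchy--Schwarz inequality to one factor and the product of the others, and obtain $|t'|\le(\xi(1-\xi))^{r/2}$. By Fatou's lemma, $|t|\le\E\limsup_N|t_N|\le T$. This proves \eqref{eq:claims}.

(b) Use the coordinates $\mu\{\omega^i=1\text{ for all }i\in S\}$, $\emptyset\ne S\subseteq I$. Since $G$ commutes with taking marginals, $D_{\mathrm{id}}$ is triangular with respect to inclusion. Its diagonal entries are $\Phi_{|S|}'(0)=K\,\E(\alpha_v-\beta_v)^{|S|}$. They vanish for odd $|S|$ and lie in $[0,\kappa]$ for even $|S|$. Finally, $D_\pi$ is the product of $D_{\mathrm{id}}$ and a commuting operator of finite order.
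\end{proof}

\subsection{Close and distant periodic states}
A \emph{$\pi$-tuple} is a family $(x^i)_{i\in I}$ of states with $F(x^i)=x^{\pi(i)}$ for all $i$. Its \emph{type} is the empirical law $\mu$ of the columns $\omega_v=(x_v^i)_{i\in I}$. Let $\mult_N(\mu,\nu)$ be the probability that $N$ independent samples from $\nu$ have empirical law $\mu$.

Suppose that inputs are drawn with replacement. For a given family of type $\mu$, the equations at the nodes $v$ hold independently, with probabilities $(G_\pi\mu)(\omega_v)$. Hence
\begin{equation}\label{eq:first}
\E\,\#\{\pi\text{-tuples of type }\mu\}=\mult_n(\mu,G_\pi\mu).
\end{equation}
Pinsker's inequality gives
\begin{equation}\label{eq:pinsker}
\mult_N(\mu,\nu)\le\mult_N(\mu,\mu)\,e^{-N\|\mu-\nu\|^2/2}.
\end{equation}
By Stirling's formula, $\mult_N(\mu,\mu)=O(N^{-(|\Omega_I|-1)/2})$ as long as all entries of $\mu$ are bounded away from zero.

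Let $\cP=\{x:F^\ell(x)=x\}$ and $Z_n=|\cP|$. Let $\cG_{n,R}$ be the event that every pair $x,x'\in\cP$ has one of the following two properties.
\begin{itemize}
\item[(i)] For every $t$, the states $F^t(x)$ and $F^t(x')$ differ in at least $3dn/4$ nodes.
\item[(ii)] At most $R$ nodes $v$ satisfy $F^t(x)_v\ne F^t(x')_v$ for some $t$.
\end{itemize}

\begin{lemma}\label{lem:dichotomy}
For every $r$ we have $\sup_n\E Z_n^r<\infty$. Moreover,
\[
\limsup_{n\to\infty}\P(\cG_{n,R}^c)\le Ce^{-cR}.
\]
\end{lemma}

\begin{proof}
Drawing without replacement amounts to conditioning on an event whose probability tends to $e^{-\binom K2}$. We may therefore draw with replacement.

Fix $I$ and $\pi$, and let $\mu$ be a fixed point of $G_\pi$. By \eqref{eq:dist}, the equivalence relation $i\sim i'$ defined by $d_{ii'}(\mu)=0$ is invariant under $\pi$. Call a column \emph{regular} if it is constant on the classes of $\sim$, and identify the regular columns with $\Omega_{I/\sim}$. Lemma~\ref{lem:rigid}(a) gives $\mu=\mu_{I/\sim}$. Thus $G_\pi$ has finitely many fixed points, one for each invariant equivalence relation.

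Choose a small $\delta>0$. There are polynomially many types. By compactness, \eqref{eq:first} and \eqref{eq:pinsker}, the expected number of tuples whose type has distance more than $\delta$ from all fixed points is $O(e^{-cn})$. For each invariant relation $\sim$ and each $k\ge0$ we claim that
\begin{equation}\label{eq:defects}
\E\,\#\{\pi\text{-tuples with }\|\mu-\mu_{I/\sim}\|\le\delta\text{ and }k\text{ irregular columns}\}\le Ce^{-ck}.
\end{equation}

Write such a type as $\mu=\varepsilon+(1-k/n)\bar\mu$, where $\varepsilon$ is its irregular part and $\bar\mu$ is a probability measure on $\Omega_{I/\sim}$. Let $\Gamma_\varepsilon(\bar\mu)$ be the law $G_\pi\mu$ conditioned on the regular columns. For $n$ independent samples from $G_\pi\mu$ we have
\begin{equation}\label{eq:split}
\mult_n(\mu,G_\pi\mu)=\P\{\text{the irregular counts equal }n\varepsilon\}\cdot\mult_{n-k}\big(\bar\mu,\Gamma_\varepsilon(\bar\mu)\big).
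\end{equation}

To bound the first factor, let $\Delta(\omega)$ count the pairs $i\sim i'$ with $\omega^i\ne\omega^{i'}$, and fix $\lambda'\in(1,\lambda)$. If $\delta$ is small, then \eqref{eq:dist} and $h'(0)=\lambda$ give
\[
\int\Delta\,d(G_\pi\mu)=\sum_{i\sim i'}h\big(d_{ii'}(\mu)\big)\ge\lambda'\int\Delta\,d\mu.
\]
The event in \eqref{eq:split} forces the sum of $\Delta$ over the samples to equal $s=n\int\Delta\,d\mu\ge k$, whereas its mean is at least $\lambda's$. Since $0\le\Delta\le|I|^2$, Chernoff's bound shows that the first factor is at most $e^{-ck}$.

For the second factor, note that $\Gamma_\varepsilon(\bar\mu)$ is smooth in $(\varepsilon,\bar\mu)$ near $(0,\mu_{I/\sim})$, and that $\Gamma_0$ is the map $G_\pi$ on $\Omega_{I/\sim}$. By Lemma~\ref{lem:rigid}(b), for small $\delta$ the derivative of $\bar\mu\mapsto\bar\mu-\Gamma_\varepsilon(\bar\mu)$ is uniformly close to a fixed invertible matrix on the relevant ball. For fixed $\varepsilon$, the points $\bar\mu-\Gamma_\varepsilon(\bar\mu)$ are therefore $c/n$-separated in a space of dimension $D=|\Omega_{I/\sim}|-1$. The sum of $n^{-D/2}e^{-n\|y\|^2/4}$ over any such set of points $y$ is $O(1)$. By \eqref{eq:pinsker}, the second factor thus has a bounded sum over $\bar\mu$. There are at most $(k+1)^{|\Omega_I|}$ choices of $\varepsilon$, and \eqref{eq:defects} follows.

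Now take $I=[r]\times\Z/\ell\Z$, and let $\pi$ shift the second coordinate. The number of $\pi$-tuples is $Z_n^r$, so summing \eqref{eq:defects} proves the first assertion. For the second let $r=2$ and $\delta<d/4$, and consider a tuple with type within $\delta$ of $\mu_{I/\sim}$. If $(1,0)\not\sim(2,0)$, then (i) holds. If $(1,0)\sim(2,0)$, then every node counted in (ii) has an irregular column. It remains to sum \eqref{eq:defects} over $k>R$.
\end{proof}

\section{Conditioning on the short loops}\label{sec:cond}
\subsection{Neighbourhoods of short loops}
Fix $R\ge1$ and call a loop \emph{short} if its length is at most $R$. Let $U$ be the set of nodes that can be reached from a short loop in at most $R$ steps, and let $U^\circ$ be the set of those that can be reached in at most $R-1$ steps. Put $\partial U=U\setminus U^\circ$ and $V=[n]\setminus U^\circ$. Nodes outside $U$ read only nodes of $V$.

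For $M\ge0$, let $H_{R,M}$ be the following finite part of $\cE$. It consists of the short loops, their Galton--Watson trees down to depth $R$, and the side trees of all these nodes down to depth $M$. The side-tree nodes at depth $M$ are called \emph{leaves}. We record the arc labels and the functions at all nodes other than the leaves, and we identify isomorphic structures. The sets $U,U^\circ,\partial U$ have the same meaning there as in the network.

For a possible value $H$ of $H_{R,M}$, let $A_H$ be the event that the network contains a copy of $H$ with two further properties: all short loops of the network lie in the copy, and all arcs leaving its set $U^\circ$ belong to the copy. Such a copy is unique, and the events $A_H$ are disjoint. We have
\begin{equation}\label{eq:local}
\lim_{n\to\infty}\P(A_H)=\frac{\prod_vQ(f_v)}{|\mathrm{Aut}\,H|}\exp\Big(-K|U^\circ|-\sum_{k\le R}\frac{K^k}k\Big)=\P\{H_{R,M}=H\},
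\end{equation}
where the product runs over the recorded functions. Indeed, $H$ has as many arcs as nodes, so the expected number of copies tends to the first factor. The probability that no further arc leaves $U^\circ$ tends to $e^{-K|U^\circ|}$. The numbers of further short loops are asymptotically independent and Poisson with means $K^k/k$, and they are asymptotically independent of the number of nodes with a repeated input. This standard fact is the unconditioned case of a calculation in the proof of Proposition~\ref{prop:moments}. The second equality in \eqref{eq:local} follows from the Poisson construction of $\cE$.

\subsection{Clusters and shift registers}
Let $L\mid\ell$. A \emph{candidate} of period $L$ is a sequence $y=(y^t)_{t\in\Z/L\Z}$ in $\{0,1\}^V$ that obeys the update rule \eqref{eq:update} at all nodes outside $U$. Its \emph{cluster} is the set of $x\in\cP$ with $F^t(x)|_V=y^t$ for all $t$. The map $F^L$ permutes the cluster. Let $u(y)\in[0,1]$ be the value of $u_L$ at this permutation; thus $u(y)=0$ when the cluster is empty.

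On $A_H$, let $\zeta$ be the restriction of $y$ to the side inputs of the nodes of $U$, and let $\zeta'$ be its restriction to $\partial U$. The cluster corresponds to the $\ell$-periodic solutions of the update equations at the nodes of $U$ with the data $\zeta,\zeta'$, and $F^L$ acts as the time shift by $L$. Hence $u(y)=u(\zeta,\zeta')$ depends only on these data and on $H$.

The same function makes sense in $\cE$. Given $\cE$, let all bits of $\zeta$ be independent, each having the activity of its node as mean, and put
\[
X_{R,L}=\frac1L\,\E_\cE\sum_{\zeta'}u(\zeta,\zeta').
\]
The sum runs over all $L$-periodic data on $\partial U$. In particular, $X_{R,L}$ is bounded in terms of $H_{R,0}$.

\begin{lemma}\label{lem:registers}
Almost surely $X_{R,L}\to X_L$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Given $\zeta$, the value of a node $v\in U$ at time $t$ is a function $\varphi_{v,t}$ of the value of its parent at time $t-1$. Given $\cE$, the maps $\varphi_{v,t}$ for the \emph{sites} $(v,t)\in U\times\Z/L\Z$ are independent. Each is the identity with probability $\alpha_v$, the negation with probability $\beta_v$, and constant otherwise. Call a site open if its map is not constant.

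Join each site $(v,t)$ to the site of its parent at time $t-1$. A loop of length $k$ gives $g$ directed cycles of sites, which we call \emph{strands}. Each strand has length $kL/g$ and visits every node of the loop $m$ times, with a copy of the tree of that node attached at every visit. Different strands, together with their trees, give separate systems of equations. A strand whose sites are all open is positive or negative according as its number of negations is even or odd. There are three cases.

\emph{The strand has a closed site.} Then all values on the strand and its trees are determined, and they are $L$-periodic. Exactly one choice of boundary data admits a solution, and this solution is unique.

\emph{The strand is open, and no open path leads from it to a site over $\partial U$.} Then the boundary values are determined by $\zeta$ and are $L$-periodic, so again only one choice of boundary data is possible. Fix a site $(v,t)$ of the strand and let $s_j$ be the value of $v$ at time $t+jL$. Solutions correspond to sequences with $s_{j+k/g}=s_j$ if the strand is positive, and with $s_{j+k/g}=1-s_j$ if it is negative. The time shift by $L$ acts as the register of that sign and of length $k/g$. The $\ell$-periodic solutions form its cycles of length dividing $\ell/L$.

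\emph{The strand is open, and an open path leads from one of its sites $(v,t)$ to a site over $\partial U$.} The boundary data are $L$-periodic, so the sequence $s_j$ must be constant. A negative strand has no solution. A positive strand has exactly two, and they have different boundary data.

Give a strand the weight $1$ in the first two cases. In the third case give it the weight $2$ if it is positive and $0$ if it is negative. Then $\sum_{\zeta'}u(\zeta,\zeta')$ is the product of all weights times $u_L(\sigma)$, where $\sigma$ is the product of the registers from the second case.

Let $e_{v,R}$ be the probability that no open path in the tree of $v$ leads from a child of $v$ to depth $R$. Define $a_{\gamma,R}$ and $b_{\gamma,R}$ with $e_{v,R}$ in place of $e_v$. A strand is in the second case, with sign $\pm$, with probability $(a_{\gamma,R}^m\pm b_{\gamma,R}^m)/2$. The probabilities of the two signs in the third case differ by $\theta_\gamma^m-b_{\gamma,R}^m$. So the mean weight of a strand is $1+\theta_\gamma^m-b_{\gamma,R}^m$. By independence of the strands,
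\[
X_{R,L}=\frac{W_L^{(R)}}{L}\,\E_\cE\,u_L\big(\sigma_L^{(R)}\big),
\]
where $W_L^{(R)}$ and $\sigma_L^{(R)}$ are formed as in Definition~\ref{def:W} from the short loops and the numbers $a_{\gamma,R},b_{\gamma,R}$.

Since $e_{v,R}\uparrow e_v$ and $\sum_\gamma a_\gamma<\infty$, dominated convergence gives
\[
\sum_\gamma|b_\gamma^m-b_{\gamma,R}^m|\le\sum_\gamma(a_\gamma^m-a_{\gamma,R}^m)\to0.
\]
All but finitely many loops have $|\theta_\gamma|\le1/2$, and then the mean weights are at least $1/2$ for every $R$. It follows that $W_L^{(R)}\to W_L$. If $W_L=0$, this proves the lemma. If $W_L>0$, then all $w_{\gamma,L}$ are positive, and the same estimates show that the law of $\sigma_L^{(R)}$ tends to that of $\sigma_L$ in total variation.
\end{proof}

\subsection{Conditional factorial moments}
A tuple $(y_1,\dots,y_r)$ of candidates with periods $L_1,\dots,L_r$ is \emph{separated} if any two of its $L_1+\dots+L_r$ states differ in at least $dn/2$ nodes. Put $S_0=1$ and
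\[
S_r=\sum_{L_1,\dots,L_r\mid\ell}\ \sum_{(y_1,\dots,y_r)\text{ separated}}\ \prod_{i=1}^r\frac{u(y_i)}{L_i}.
\]
A separated tuple with a non-zero product is determined by one point from each of its clusters, since $L_i$ is the least period of $y_i$. Hence
\begin{equation}\label{eq:SZ}
0\le S_r\le Z_n^r.
\end{equation}

\begin{prop}\label{prop:moments}
For fixed $r\ge1$, $R$, $M$ and $H$,
\[
\lim_{n\to\infty}\E(S_r\mid A_H)=\E(\Lambda_{r,R}\mid H_{R,M}=H),
\]
where
\[
\Lambda_{r,R}=\sum_{L_1,\dots,L_r\mid\ell}\exp\Big(\sum_{k>R}\frac{\tr D_\pi^k}{k}\Big)\prod_{i=1}^rX_{R,L_i}
\]
and $\pi$ is the shift on the disjoint union $I$ of the sets $\Z/L_i\Z$. Moreover, $\Lambda_{r,R}\to X^r$ almost surely as $R\to\infty$.
\end{prop}

\begin{proof}
The last assertion follows from Lemma~\ref{lem:registers} and the bound $|\tr D_\pi^k|\le2^{r\ell}\kappa^k$ of Lemma~\ref{lem:rigid}(b). In the rest of the proof, implied constants may depend on $r$, $R$ and $H$.

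By symmetry we may fix the position of the copy of $H$. Call its leaves and the $N=n-|H|$ nodes outside it \emph{free}. Let the free nodes choose their functions and inputs independently, with inputs drawn uniformly from $V$ with replacement. The conditional law of the network is obtained by conditioning on the event $B$ that no further short loop appears. In the model without replacement, $B$ also requires that no free node has a repeated input.

Fix $L_1,\dots,L_r$. A tuple of candidates assigns a column $\omega_v\in\Omega_I$ to each $v\in V$. Fix the columns on $\partial U$ and on the leaves. The update equations then determine the columns on the rest of the side trees, and thus the product $\prod_iu(y_i)$. Let $\mu$ be the empirical law of the $N$ columns outside $H$, and let $\mu'=\mu+O(1/n)$ be that of all columns on $V$. The equations at the free nodes hold independently, with probabilities $(G_\pi\mu')(\omega_v)$. The conditional expectation of the number of separated tuples with the fixed columns is therefore
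\begin{equation}\label{eq:sum}
\sum_{\mu}\mult_N(\mu,G_\pi\mu')\ \frac{\P(B\mid\text{equations})}{\P(B)}\prod_{v\text{ leaf}}(G_\pi\mu')(\omega_v).
\end{equation}
Here $\mu$ runs over the types for which the tuple is separated.

\smallskip
\emph{The sum over types.} For large $n$ these types satisfy $d_{ii'}(\mu)\ge d/3$ for all $i\ne i'$, and they include all types in a neighbourhood of $\mu_I$. By Lemma~\ref{lem:rigid}, $\mu_I$ is the only fixed point of $G_\pi$ in this compact region, and $1-D_\pi$ is invertible. Hence $\|\mu-G_\pi\mu\|\ge c\|\mu-\mu_I\|$ throughout the region. Since $\P(B)$ is bounded away from zero, \eqref{eq:pinsker} shows that the terms with $\|\mu-\mu_I\|>N^{-1/3}$ contribute $o(1)$.

For $\mu=\mu_I+s/\sqrt N$ with bounded $s$, the local limit theorem for the multinomial law gives
\[
\mult_N(\mu,G_\pi\mu')=N^{-(|\Omega_I|-1)/2}\big(\phi((1-D_\pi)s)+o(1)\big),
\]
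where $\phi$ is a Gaussian probability density in the first $|\Omega_I|-1$ coordinates. The points $s$ form a grid of mesh $N^{-1/2}$, and \eqref{eq:pinsker} supplies a Gaussian majorant. Therefore
\begin{equation}\label{eq:det}
\sum_\mu\mult_N(\mu,G_\pi\mu')\to\frac1{\det(1-D_\pi)}=\exp\Big(\sum_{k\ge1}\frac{\tr D_\pi^k}{k}\Big).
\end{equation}

\smallskip
\emph{The probability of $B$.} Let $\mu\to\mu_I$ and condition on the equations. The choices of the free nodes remain independent, and each has a bounded density with respect to its unconditioned law. Let $T(\omega',\omega)$ be the derivative of $(G_\pi\nu)(\omega')$ with respect to $\nu(\omega)$ at $\nu=\mu_I$. The expected number of arcs from a node $u\in V$ to a free node $v$ is
\[
\frac{T(\omega_v,\omega_u)+o(1)}{n\,\mu_I(\omega_v)}.
\]
There are $(\mu_I(\omega)+o(1))n$ nodes with column $\omega$. So the expected number of loops of length $k$ outside $H$ tends to $\tr T^k/k$. The matrix $T$ multiplies total mass by $K$ and restricts to $D_\pi$ on measures of mass zero. Hence
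\[
\tr T^k=K^k+\tr D_\pi^k.
\]

A further loop that meets $H$ must contain a leaf, as one sees by following it backwards. If it has $j$ nodes outside $H$, it prescribes inputs at $j+1$ or more free nodes. The expected number of such short loops is thus $O(1/n)$. The expected number of free nodes with a repeated input is
\[
\sum_\omega\frac{N\mu(\omega)}{(G_\pi\mu')(\omega)}\,\P\{\text{repeated input, output }\omega\circ\pi\}+o(1)=\binom K2+o(1),
\]
where the probability refers to the unconditioned choices of one free node.

Consider now the joint factorial moments of all these counts. The contributions of node-disjoint configurations factorize. An overlapping configuration imposes more constraints of probability $O(1/n)$ than it has nodes, so the overlapping configurations contribute $O(1/n)$. By the method of factorial moments, the counts are asymptotically independent and Poisson. Without the conditioning on the equations, the same calculation gives the means $K^k/k$ and $\binom K2$. For both input conventions we conclude that
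\begin{equation}\label{eq:ratio}
\frac{\P(B\mid\text{equations})}{\P(B)}\to\exp\Big(-\sum_{k\le R}\frac{\tr D_\pi^k}{k}\Big).
\end{equation}
This holds along every sequence $\mu\to\mu_I$, and hence uniformly for $\|\mu-\mu_I\|\le N^{-1/3}$.

\smallskip
\emph{The columns on $H$.} By \eqref{eq:det} and \eqref{eq:ratio}, the sum \eqref{eq:sum} tends to
\[
\exp\Big(\sum_{k>R}\frac{\tr D_\pi^k}{k}\Big)\prod_{v\text{ leaf}}\mu_I(\omega_v).
\]
Independent leaf columns with law $\mu_I$ can be generated in two steps. First extend $H$ to the environment $\cE$. Then give each leaf conditionally independent bits with its activity as mean. By \eqref{eq:xi}, every side input then receives conditionally independent bits with its own activity as mean. In particular, the side data of the $r$ candidates are independent given $\cE$. We multiply by $\prod_iu(y_i)/L_i$ and sum over the columns on the leaves and on $\partial U$. This turns the last product into $\E(\prod_iX_{R,L_i}\mid H_{R,M}=H)$, as required.
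\end{proof}

\subsection{Completion of the proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We work first on $A_H\cap\cG_{n,R}$, with $n$ so large that $|U^\circ|\le dn/4$. Suppose that $x,x'\in\cP$ have property (ii), and consider the set of at most $R$ nodes at which their orbits differ. Each node of this set reads a node of the set. Tracing inputs backwards, we reach a short loop within $R-1$ steps, so the set lies in $U^\circ$. Consequently, the orbits of any two points of $\cP$ either agree on $V$ at all times, or differ in at least $dn/2$ nodes of $V$ at all times.

The restriction to $V$ of an orbit in $\cP$, taken with its least period $L$, is thus a separated candidate, and it has $L$ distinct time shifts. A tuple of such candidates is separated exactly when they belong to distinct shift classes. The cycles of $F$ of length $iL$ over a shift class correspond to the cycles of length $i$ of $F^L$ on the cluster of one representative. If $u^{(1)},u^{(2)},\dots$ are the values of $u$ on the shift classes, it follows that
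\[
\Pi_n=\prod_i\big(1-u^{(i)}\big),\qquad S_r=\sum_{i_1,\dots,i_r\text{ distinct}}u^{(i_1)}\cdots u^{(i_r)}.
\]
We apply the Bonferroni inequalities on $\cG_{n,R}$ and \eqref{eq:SZ} on its complement. On $A_H$ this gives, for every $q\ge1$,
\begin{equation}\label{eq:bonf}
\Big|\Pi_n-\sum_{r<q}\frac{(-1)^rS_r}{r!}\Big|\le\frac{S_q}{q!}+\mathbf 1_{\cG_{n,R}^c}\Big(1+\sum_{r<q}Z_n^r\Big).
\end{equation}
By Lemma~\ref{lem:dichotomy} and the Cauchy--Schwarz inequality, the expectation of the last term has upper limit at most $C_qe^{-cR/2}$.

Write $\E_{R,M}$ for expectation given $H_{R,M}$, and put $\Lambda_{0,R}=1$. Take conditional expectations in \eqref{eq:bonf}, sum over a finite family of values $H$ with the weights $\P(A_H)$, and let $n\to\infty$. By \eqref{eq:local}, the total weight of the family can be made arbitrarily close to one. Both $\Pi_n$ and $e^{-X}$ lie in $[0,1]$, so Proposition~\ref{prop:moments} yields
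\begin{multline*}
\limsup_{n\to\infty}\big|\E\,\Pi_n-\E e^{-X}\big|\le C_qe^{-cR/2}\\
+\E\min\Big\{1,\ \Big|\sum_{r<q}\frac{(-1)^r\,\E_{R,M}\Lambda_{r,R}}{r!}-\E_{R,M}e^{-X}\Big|+\frac{\E_{R,M}\Lambda_{q,R}}{q!}\Big\}.
\end{multline*}

We let first $M\to\infty$ and then $R\to\infty$. The variable $\Lambda_{r,R}$ is determined by $(H_{R,M})_{M\ge0}$ and is bounded in terms of $H_{R,0}$. By martingale convergence and Proposition~\ref{prop:moments}, the iterated limit of $\E_{R,M}\Lambda_{r,R}$ is almost surely $X^r$. Likewise, that of $\E_{R,M}e^{-X}$ is $e^{-X}$. By dominated convergence,
\[
\limsup_{n\to\infty}\big|\E\,\Pi_n-\E e^{-X}\big|\le\E\min\{1,2X^q/q!\}.
\]
Since $X$ is almost surely finite, the right side tends to zero as $q\to\infty$. This proves \eqref{eq:goal}. Finally, $C_{n,j}\le Z_n$ for $j\mid\ell$, so Lemma~\ref{lem:dichotomy} gives the uniform integrability needed for the convergence of the moments.
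\end{proof}

\section{Examples and applications}\label{sec:appl}
\subsection{The number of fixed points}
As before, infinite products over the loops are taken in order of increasing length.

\begin{coroll}\label{cor:fixed}
Let $Q$ be admissible and put
\[
Y=\prod_\gamma\Big(1+\theta_\gamma-\frac{a_\gamma+b_\gamma}2\Big).
\]
\begin{itemize}
\item[(i)] The number of fixed points converges in distribution to $\sum_{i=1}^{N}2^{B_i}$. Given $\cE$, the variables $N,B_1,B_2,\dots$ are independent, $N$ is Poisson with mean $Y$, and each $B_i$ is a sum over the loops of independent indicators with means $(a_\gamma+b_\gamma)/(2+2\theta_\gamma-a_\gamma-b_\gamma)$.
\item[(ii)] The limit has mean $1$ and second moment $\frac1{1-\kappa}+\frac1{1-\tau}$, and $\E N=\sqrt{1-\tau}$.
\item[(iii)] The probability that a fixed point exists converges to $1-\E e^{-Y}$, and
\[
\frac{(1-\kappa)(1-\tau)}{2-\kappa-\tau}\le1-\E e^{-Y}\le1-e^{-\sqrt{1-\tau}}.
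\]
\end{itemize}
\end{coroll}

\begin{example}
For Kauffman's model with $K=3$ and $p=1/2$ we have $d=(3-\sqrt5)/2$, $\kappa\approx0.573$ and $\tau\approx0.626$. The limiting variance of the number of fixed points is about $4.01$. The limiting probability that a fixed point exists lies between $0.199$ and $0.458$. For a uniform random mapping the corresponding values are $1$ and $1-1/e\approx0.632$.
\end{example}

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
A positive register has two fixed points, and a negative register has none. We obtain (i) by retaining those $\sigma_{1,i}$ that have no negative factor. The formulas for the mean and variance of a compound Poisson sum then give
\[
\E_\cE C_1=\prod_\gamma(1+\theta_\gamma),\qquad
\E_\cE C_1^2-(\E_\cE C_1)^2=\prod_\gamma(1+\theta_\gamma+a_\gamma+b_\gamma).
\]
For a bounded function $\delta_\gamma$ of a loop with its trees, the Poisson construction gives
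\[
\E\prod_{|\gamma|\le R}(1+\delta_\gamma)=\exp\Big(\E\sum_{|\gamma|\le R}\delta_\gamma\Big).
\]
If $\delta_\gamma=\theta_\gamma+O(a_\gamma)$, then $(1+\delta_\gamma)^s=1+s\theta_\gamma+O(\theta_\gamma^2+a_\gamma)$ for each integer $s\ge1$. By Proposition~\ref{prop:basic}(a), the partial products are then bounded in every $L^s$, and we may let $R\to\infty$. The same proposition evaluates the exponents and gives (ii). In (iii), the lower bound is $(\E C_1)^2/\E C_1^2$, and the upper bound is Jensen's inequality.
\end{proof}

\subsection{The shortest attractor and the number of attractors}
\begin{coroll}
Let $Q$ be admissible. The length of the shortest attractor converges in distribution to the almost surely finite variable $\min\{j:C_j>0\}$. The total number of attractors tends to infinity in probability.
\end{coroll}

\begin{proof}
Both statements follow from Theorem~\ref{thm:main} once we know that $\sum_jC_j=\infty$ almost surely. Every $\sigma_{L,i}$ has a cycle, so it suffices to show that $\sum_LW_L/L=\infty$.

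Only finitely many loops have $|\theta_\gamma|=1$. Let $A$ be twice the product of their lengths, and let $L=Aq$, where $q$ tends to infinity through the primes. For the loops with $|\theta_\gamma|=1$ the exponent $m$ is even, so $w_{\gamma,L}\ge1$. The other loops whose length is not divisible by $q$ have $g\le A$ and $m\ge q$. For them
\[
\sum g\,|w_{\gamma,L}-1|\le A\sum_{|\theta_\gamma|<1}|\theta_\gamma|^q\to0.
\]
For large $q$, all loops whose length is divisible by $q$ have $|\theta_\gamma|\le1/2$. Since $\log(1+x)\ge x-x^2$ for $|x|\le1/2$, their contribution to $\log W_L$ is at least
\[
L\sum_{\gamma:\ L\text{ divides }|\gamma|}(\theta_\gamma-b_\gamma)-2L\sum_{|\gamma|\ge q}\theta_\gamma^2.
\]
For each deterministic $A$, this expression has $L^1$ norm $O(q\kappa^{q/2})$ by Proposition~\ref{prop:basic}. It therefore tends to zero almost surely, simultaneously for all positive integers $A$. Thus $\liminf_qW_{Aq}\ge1$. Since the sum of the reciprocals of the primes diverges, the claim follows.
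\end{proof}

\subsection{The random mapping limit}
\begin{coroll}
In Kauffman's model with fixed bias $p$, let $K\to\infty$. Then the finite-dimensional laws of $(C_j)_{j\ge1}$ tend to those of independent Poisson variables with means $1/j$.
\end{coroll}

\begin{proof}
Here $h(u)=2p(1-p)(1-(1-u)^K)$. Thus $d\to2p(1-p)$ and $\kappa=\lambda(1-d)^{K-1}\to0$. From $\tau e^{-\tau}=\lambda e^{-\lambda}$ we get $\tau\to0$. The estimates in the proof of Proposition~\ref{prop:basic}(c) now show that $W_L\to1$ in probability, and that $\sigma_L$ is the empty product with probability tending to one.
\end{proof}

\section{Outlook and open problems}\label{sec:outlook}
Theorem~\ref{thm:main} concerns attractors of fixed length. It does not describe the attractor reached from a random initial state, which is expected to be exponentially long in the chaotic phase~\cite{BP}. It would be of interest to know how fast $j$ may grow with $n$ before the mixed Poisson description fails.

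The two cases excluded by (A3) have additional symmetries. For affine rules the fixed points form an affine space, and for self-dual rules the complement of an attractor is again an attractor. We expect a version of the theorem for self-dual rules in which complementary states are identified. A further question is which conditions on $Q$ can replace (A1) in Lemma~\ref{lem:rigid}.

\end{document}
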